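\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Pardini--Tirabassi inequalities]{A short proof of the Pardini--Tirabassi inequalities for quasi-projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Open surfaces, logarithmic genus, logarithmic irregularity, Albanese pencil}
\subjclass[2020]{Primary 14J10, Secondary 14E05}

\begin{abstract}
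Pardini and Tirabassi showed that a smooth quasi-projective complex surface of nonnegative log Kodaira dimension satisfies $\ol P_1\ge \ol q-1$ when its Albanese map is generically finite, and $\ol P_1\ge \frac16(\ol q-5)$ when it is not. We give a short proof of these sharp bounds, and of the description of the surfaces attaining the second one. Apart from the existence of the Albanese map, only textbook surface theory is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The geometric genus and the irregularity of a non-ruled smooth projective surface are related by the classical inequality $p_g\ge q-1$. For an open surface $V=X\setminus D$, with $X$ smooth projective and $D$ a reduced simple normal crossing (snc) divisor, the corresponding invariants are
\[
\ol P_1(V):=h^0(K_X+D),\qquad \ol q(V):=h^0(\Omega^1_X(\log D)),\qquad \ol\kappa(V):=\kappa(X,K_X+D).
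\]
Pardini and Tirabassi \cite[Thms.~3.1 and 5.1]{PT} found what becomes of the inequality in this setting. If $V$ has maximal Albanese dimension, then
\begin{equation}\label{eq:main1}
\ol P_1(V)\ge \ol q(V)-1,
\end{equation}
while if the Albanese dimension is smaller and $\ol\kappa(V)\ge0$, the best possible bound is
\begin{equation}\label{eq:main2}
\ol P_1(V)\ge \tfrac16(\ol q(V)-5).
\end{equation}
They also showed that equality in \eqref{eq:main2} forces the Albanese pencil to be an isotrivial elliptic fibration with cuspidal fibers. The purpose of this note is to give a simpler proof of these statements.
\medskip

In \cite{PT}, inequality \eqref{eq:main1} is obtained by wedging with a very general log $1$-form. That argument needs Bauer's logarithmic Castelnuovo--de Franchis theorem \cite{Ba}, and mixed Hodge theory to show that there are only countably many irrational pencils. Here we take an \emph{arbitrary} nonzero form and apply Hopf's dimension count for bilinear maps without zero divisors, which is familiar from Clifford's theorem (\cite{Ho}, \cite[Ch.~III]{ACGH}). Pencils play no role.

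The proof of \eqref{eq:main2} in \cite{PT} rests on a separate study of \emph{$w$-fibers}, the fibers supported on an snc tree of rational curves, which uses Arakelov's theorem and stable reduction. The boundary is then reduced with Kawamata's subadditivity theorem, and four cases are examined. We work instead with the first Betti number of the boundary, which bounds $\ol P_1$ from below whatever the shape of the fibers. If $D$ meets the general Albanese fiber $F$ at least twice, this Betti number is already large enough. If not, $F$ has positive genus, and one inequality, \eqref{eq:key}, gives both the bound and the equality case. The theorems of Arakelov and Kawamata are not needed, and the argument also covers equality for $\ol q=5$, a value set aside in the proof in \cite{PT}.

Two ideas behind \eqref{eq:key} are borrowed. As in \cite[Prop.~4.2]{PT}, the constant $\frac16$ comes from Noether's formula and the Euler number of a relatively minimal fibration. The substitute for Arakelov's theorem is the elementary fact that $K+F$ is nef on such a fibration. For pencils over $\pp^1$ this is in Tan--Tu--Zamora \cite[\S2]{TTZ}, and a special case is used in \cite{PT} to discuss equality. The examples showing sharpness are those of \cite{PT}.
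\smallskip

\textbf{Conventions:} The ground field is $\C$. A fibration is a surjective morphism with connected fibers from a smooth projective surface to a smooth curve. We write $b_i$ for Betti numbers and $e$ for the topological Euler number.

\section{Preliminaries}
This section lists the standard facts on which the proofs depend.

\subsection{The Albanese map}\label{ssec:alb}
We refer to \cite{Ii} and \cite[\S3]{Fu}. Log $1$-forms pull back to log $1$-forms under morphisms of smooth varieties. The Albanese map $\alb_V\colon V\to\Alb(V)$ is a morphism to a quasi-abelian variety. The invariant $1$-forms of $\Alb(V)$ are logarithmic, and $\alb_V^*$ maps them isomorphically onto $H^0(\Omega^1_X(\log D))$. Hence the Albanese dimension $\dim\alb_V(V)$ equals $2$ exactly when two log $1$-forms have nonzero wedge product, and it equals $0$ exactly when $\ol q(V)=0$.

\subsection{Curves on surfaces}
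Let $Z$ be a reduced curve on a smooth projective surface $X$. The sequence $0\to\OO_X(-Z)\to\OO_X\to\OO_Z\to0$ and Serre duality give
\begin{equation}\label{eq:adj}
h^0(K_X+Z)=p_g(X)+\dim\coker\big(H^1(\OO_X)\to H^1(\OO_Z)\big).
\end{equation}
The number of components of $Z$ is $b_2(Z)$. If $Z$ is snc, let $\gamma$ be the sum of their genera and $\ell$ the first Betti number of the dual graph. Then
\begin{equation}\label{eq:b1}
b_1(Z)=2\gamma+\ell\le 2(\gamma+\ell)=2h^1(\OO_Z).
\end{equation}

\subsection{Fibrations}\label{ssec:fib}
Let $f\colon Y\to B$ be a fibration with fibers $Y_c$ and general fiber $F$. Let $\Delta\subset B$ be a finite set and $C:=B\setminus\Delta$. By \cite[Prop.~III.11.4]{BHPV},
\begin{equation}\label{eq:euler}
e(Y)=e(C)e(F)+e(f^{-1}\Delta)+\sum_{c\in C}\big(e(Y_c)-e(F)\big),\qquad e(Y_c)\ge e(F).
\end{equation}
If $f$ is relatively minimal and $F$ has genus $1$, Kodaira's table \cite[\S\S V.7, V.10]{BHPV} shows the following. A fiber with $e=0$ is supported on a smooth curve of genus $1$, and the $j$-function $B\to\pp^1$ is finite there. An irreducible fiber with $e=2$ is a cuspidal rational curve (type $II$), and $j$ vanishes there.

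\subsection{WWPB equivalence}\label{ssec:wwpb}
This notion of Iitaka's enters only in the description of the equality case; see \cite[\S2.4]{PT}. A WPB map is a composition of proper birational morphisms, open immersions with complement of codimension $\ge2$, and inverses of these. We use just one part of the definition of WWPB: if $u,v$ are birational morphisms and $v\circ u$ is WPB, then $v$ is a WWPB equivalence.

\section{The bound $\ol P_1\ge\ol q-1$ in maximal Albanese dimension}

\begin{thm}\label{thm:max}
If a smooth quasi-projective surface $V$ has Albanese dimension $2$, then $\ol P_1(V)\ge\ol q(V)-1$.
\end{thm}

\begin{proof}
Pick any nonzero $\eta\in W:=H^0(\Omega^1_X(\log D))$, and let $A\subseteq W$ consist of the forms that are multiples of $\eta$ by a rational function. Then $0\ne A\ne W$ by \S\ref{ssec:alb}. For $0\ne\alpha\in A$ and $\omega\in W$, we have $\alpha\wedge\omega=0$ if and only if $\omega\in A$. So the wedge product induces a linear map
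\[
A\otimes (W/A)\longrightarrow H^0(K_X+D)
\]
that kills no nonzero decomposable tensor. Its projectivized kernel therefore misses the Segre variety $\pp(A)\times\pp(W/A)$, which has dimension $\ol q(V)-2$. Hence the kernel has codimension at least $\ol q(V)-1$.
\end{proof}

\begin{rmk}
The bound is attained \cite[Rem.~3.2]{PT}. The product of $\C^*$ with the complement of $n\ge2$ points in $\pp^1$ has $\ol q=n$ and $\ol P_1=n-1$.
\end{rmk}

\section{The Albanese pencil}\label{sec:pencil}

Throughout this section $V=X\setminus D$ has Albanese dimension $1$. We abbreviate $\ol P_1=\ol P_1(V)$, $\ol q=\ol q(V)$, $p_g=p_g(X)$ and $q=q(X)$.

Normalize the Albanese image in the algebraic closure of its function field in $\C(V)$. This factors $\alb_V$ through a surjection $V\to C$ onto a smooth curve. After blowing up points of $D$, the surjection extends to a fibration $h\colon X\to B$, the \emph{Albanese pencil}. Let $F$ be a general fiber and $\Delta:=B\setminus C$. We write
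\[
D=H+\Phi+E,
\]
where $H$ is horizontal, $\Phi=F_1+\dots+F_r$ is the sum of the supports of the fibers over the $r\ge0$ points of $\Delta$, and $E$ is vertical and lies over $C$. Since $V\to C$ is onto, $E$ contains no whole fiber. Set
\[
g:=g(F),\qquad m:=DF=HF,\qquad \beta:=b_1(\Phi+E)=b_1(\Phi)+b_1(E).
\]

By \S\ref{ssec:alb} we have $H^0(\Omega_X^1(\log D))=h^*H^0(K_B+\Delta)$. The pull-back of a form with a pole has a pole, so $H^0(\Omega^1_X)=h^*H^0(K_B)$ and $B$ has genus $q$. Since $h^0(K_B+\Delta)=\ol q>0$, we get
\begin{equation}\label{eq:d}
d:=\deg(K_B+\Delta)=2q-2+r=-e(C)\ \ge\ \ol q-1 .
\end{equation}
By conjugation $H^1(\OO_X)=h^*H^1(\OO_B)$, and this space restricts to zero on every reduced vertical curve. Thus \eqref{eq:adj} for $Z=F$, and \eqref{eq:adj} and \eqref{eq:b1} for $Z=\Phi+E$, give
\begin{equation}\label{eq:vert}
h^0(K_X+F)=p_g+g,\qquad 2\ol P_1\ge 2p_g+\beta .
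\end{equation}

We now bound $\ol P_1$ in terms of $d$ by computing two Euler numbers, that of the boundary and that of the surface.

\begin{prop}\label{prop:hor}
If $m\ge2$, then $2\ol P_1\ge (m-1)d$.
\end{prop}

\begin{proof}
Let $Z:=H+\Phi$. The fibers of $H\setminus\Phi\to C$ have at most $m$ points, and all but finitely many have exactly $m$. Hence
\[
e(Z)=e(H\setminus \Phi)+e(\Phi)\le -md+r+b_2(\Phi).
\]
Since $b_0(Z)\ge1$ and $b_2(Z)\ge b_2(\Phi)+1$, it follows that $b_1(Z)\ge md-r+2=(m-1)d+2q$. Finally, $2\ol P_1\ge 2h^0(K_X+Z)\ge b_1(Z)-2q$ by \eqref{eq:adj} and \eqref{eq:b1}.
\end{proof}

For $g\ge1$, let $\epsilon\colon X\to Y$ be the contraction onto the relatively minimal model $f\colon Y\to B$ of $h$, and let $\Psi:=f^{-1}\Delta$. Put
\[
\delta:=\big(b_2(\Psi)-r\big)+\sum_{c\in C}\big(e(Y_c)-e(F)\big).
\]
Each bracket is nonnegative, the first because $\Psi$ consists of $r$ fibers and the others by \eqref{eq:euler}.

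\begin{prop}\label{prop:key}
If $g\ge1$, then
\begin{equation}\label{eq:key}
12\ol P_1\ \ge\ 2(d-4)+2(g-1)(d-2)+8q+5\beta+\delta .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:vert} the system $|K_X+F|$ is nonempty, hence so is $|K_Y+F|$. An irreducible curve $\Gamma$ with $(K_Y+F)\Gamma<0$ would thus satisfy $\Gamma^2<0$ and $K_Y\Gamma<-F\Gamma\le0$. It would then be a $(-1)$-curve with $F\Gamma=0$, contradicting relative minimality. So $K_Y+F$ is nef and effective, and
\[
0\le (K_Y+F)^2=K_Y^2+4(g-1).
\]
Each blow-down in $\epsilon$ either leaves the fibers over $\Delta$ unchanged or collapses a $2$-sphere inside one of them. Therefore $b_1(\Psi)=b_1(\Phi)\le\beta$, and \eqref{eq:euler} gives
\[
e(Y)=2(g-1)d+2r-b_1(\Psi)+\delta\ \ge\ 2(g-1)d+2r-\beta+\delta.
\]
By Noether's formula,
\begin{equation}\label{eq:noether}
12(1-q+p_g)=K_Y^2+e(Y)\ \ge\ 2(g-1)(d-2)+2r-\beta+\delta .
\end{equation}
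To conclude, substitute $r=d+2-2q$ and use $12\ol P_1\ge 12p_g+6\beta$ from \eqref{eq:vert}.
\end{proof}

\section{The bound $\ol P_1\ge\frac16(\ol q-5)$ in Albanese dimension at most one}

\begin{thm}\label{thm:one}
If a smooth quasi-projective surface $V$ has Albanese dimension at most $1$ and $\ol\kappa(V)\ge0$, then
\[
\ol P_1(V)\ge\tfrac16(\ol q(V)-5).
\]
In case of equality the Albanese dimension is $1$ and, in the notation of \S\ref{sec:pencil}:
\begin{enumerate}
\item $q(X)=0$, $B=\pp^1$, $g=1$ and $r=6\chi(\OO_X)$;
\item the fibers of $f$ with singular support are the $r$ fibers over $\Delta$, they are of type $II$, and every smooth fiber is isomorphic to the elliptic curve $y^2=x^3+1$;
\item $F_1,\dots,F_r$ are exactly the supports of the $w$-fibers of $h$;
\item in $D=H+F_1+\dots+F_r+E$, the divisor $H$ is zero or a section, and $E$ is contracted by $\epsilon$. If $H=0$, then $V$ is WWPB equivalent to $X\setminus(F_1+\dots+F_r)$.
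\end{enumerate}
\end{thm}

Equality occurs for every value of $\ol P_1$, as the surfaces of \cite[Exs.~4.3 and 5.2]{PT} show.

\begin{ex}
Let $p(t)$ be a polynomial of degree $6k>0$ with simple roots, and let $Y\to\pp^1$ be the Weierstrass fibration $y^2=x^3+p(t)$. The surface $Y$ is smooth, with $K_Y\sim(k-2)F$ and $p_g=k-1$. Its zero section $H$ has $H^2=-k$, and its singular fibers are $6k$ cuspidal curves. Three blow-ups over each cusp give $\epsilon\colon X\to Y$ such that the reduced preimage $\Phi$ of these curves is snc. Let $D$ be $\Phi$ or $\Phi+H$, and let $V:=X\setminus D$.

The four components of a singular fiber of $X$ have multiplicities $1,2,3,6$, and their coefficients in $K_{X/Y}+\Phi$ are $1,2,3,5$. So $K_{X/Y}+\Phi$ contains $\frac56$ of each singular fiber, and $K_X+\Phi-(6k-2)F$ is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor. Hence $\ol\kappa(V)\ge1$. For $D=\Phi+H$ we even have $\ol\kappa(V)=2$, because $(6k-2)F+H$ is nef and big.

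Since $h^1(\OO_D)=0$, formula \eqref{eq:adj} gives $\ol P_1(V)=k-1$. Pulling back log forms from $\pp^1$ gives $\ol q(V)\ge6k-1$. By Theorem \ref{thm:max} the Albanese dimension is $1$, and then Theorem \ref{thm:one} forces $\ol q(V)=6k-1$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $\ol q\le4$ the inequality is trivially strict. So let $\ol q\ge5$. Then the Albanese dimension is $1$, and $d\ge\ol q-1\ge4$ by \eqref{eq:d}.

If $m\ge2$, Proposition \ref{prop:hor} gives $6\ol P_1\ge3d>\ol q-5$.

Suppose $m\le1$. Since $\ol\kappa(V)\ge0$ and $F$ is nef, $2g-2+m=(K_X+D)F\ge0$, so $g\ge1$. All the terms on the right of \eqref{eq:key} are nonnegative, hence $6\ol P_1\ge d-4\ge\ol q-5$. This proves the inequality.
\smallskip

Now assume equality. Then $m\le1$, so $H$ is zero or a section. Moreover \eqref{eq:key} is an equality, with
\[
g=1,\qquad q=\beta=\delta=0 .
\]
So \eqref{eq:noether} is an equality too, and it reads $12\chi(\OO_X)=2r$. This gives (1).

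As $\beta=\delta=0$, the fibers of $f$ over $C$ have $e=0$, and the $r=d+2>0$ fibers over $\Delta$ are irreducible with $e=2$. By \S\ref{ssec:fib} the former have smooth support, the latter are of type $II$, and $j$ has a zero but no pole. Thus $j\equiv0$, which gives (2).

By \eqref{eq:b1}, $\beta=0$ means that the connected components of $\Phi+E$ are trees of rational curves. So each $F_i$ supports a $w$-fiber. In a fiber of $h$ over $C$, the only component not contracted by $\epsilon$ has genus $1$. Such a fiber is therefore not a $w$-fiber, and that component does not lie in $E$. This proves (3) and shows that $S:=\epsilon(E)$ is finite.

Finally let $H=0$, and put $V_0:=X\setminus\Phi$, $V_1:=V_0\setminus\epsilon^{-1}(S)$ and $U:=Y\setminus\Psi$. The morphisms $V_0\to U$ and $V_1\to U\setminus S$ are proper and birational, so the inclusion $V_1\subseteq V_0$ is WPB. Since $V_1\subseteq V\subseteq V_0$, the inclusion $V\subseteq V_0$ is a WWPB equivalence by \S\ref{ssec:wwpb}. This completes (4).
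\end{proof}

\begin{rmk}
Keeping the second term of \eqref{eq:key} gives a bound that grows with the genus of the Albanese pencil: if $g\ge1$, then $6\ol P_1(V)\ge g\,(\ol q(V)-3)-2$.
\end{rmk}

\begin{thebibliography}{BHPV}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Ba]{Ba} I.~Bauer, \emph{Irrational pencils on non-compact algebraic manifolds}, Internat. J. Math. \textbf{8} (1997), 441--450.

\bibitem[Fu]{Fu} O.~Fujino, \emph{On quasi-Albanese maps}, arXiv:2402.04595.

\bibitem[Ho]{Ho} H.~Hopf, \emph{Ein topologischer Beitrag zur reellen Algebra}, Comment. Math. Helv. \textbf{13} (1940/41), 219--239.

\bibitem[Ii]{Ii} S.~Iitaka, \emph{Logarithmic forms of algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 525--544.

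\bibitem[PT]{PT} R.~Pardini, S.~Tirabassi, \emph{Numerical inequalities for quasi-projective surfaces}, arXiv:2603.27596.

\bibitem[TTZ]{TTZ} S.-L.~Tan, Y.~Tu, A.~G.~Zamora, \emph{On complex surfaces with $5$ or $6$ semistable singular fibers over $\pp^1$}, Math. Z. \textbf{249} (2005), 427--438; arXiv:math/0401190.

\end{thebibliography}

\end{document}
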